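\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\newcommand{\kk}{\Bbbk}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{Pointed Hopf actions on fields in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hopf algebra is Galois-theoretical if it acts inner faithfully on a field. We classify the finite-dimensional pointed Galois-theoretical Hopf algebras with abelian group of grouplike elements over an algebraically closed field of characteristic zero. No restriction is placed on the rank, the type of the braiding, or the order of the group. The answer is read off from a directed graph, and each bosonization $\B(V)\#\kk G$ has at most one Galois-theoretical lifting.

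For an arbitrary finite group $G$, we also determine which finite-dimensional bosonizations $\B(V)\#\kk G$ are Galois-theoretical. They come from products of complex reflection groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field of characteristic zero. This paper concerns actions of finite-dimensional pointed Hopf algebras on commutative domains over $\kk$. Etingof and Walton \cite{EW1} reduced the subject to actions on fields, and called a Hopf algebra \emph{Galois-theoretical} if it acts inner faithfully on a field containing $\kk$.

In \cite{EW2} they posed the problem of classifying the pointed Galois-theoretical Hopf algebras, at least when the group $G$ of grouplike elements is abelian. They settled rank one and Cartan type A$_1^{\times\theta}$. Under restrictions on the roots of unity, they also settled the coradically graded algebras of Cartan type and rank two, the liftings of types A$_2$ and B$_2$, and the twists of small quantum groups. Higher rank, non-Cartan types and non-abelian groups were left open. Later work of Etingof and Negron \cite{EN} treats actions on central simple division algebras; we know of no further classification results for fields.

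We solve the problem for abelian $G$. In this case $\gr H=\B(V)\#\kk G$, where $V$ has a basis $x_1,\dots,x_\theta$ with $x_i$ of degree $g_i\in G$ and weight $\chi_i\in\widehat G$. We call $\D=(G,(g_i),(\chi_i))$ the \emph{datum} of $H$. All data below are assumed to have $\dim\B(V)<\infty$.

\begin{definition}\label{def:adm}
Consider the directed graph on $\{1,\dots,\theta\}$ with an arrow $i\to j$ whenever $i\ne j$ and $\chi_j(g_i)\neq1$. Its strongly connected components are called \emph{blocks}.

Vertices $i,j$, possibly equal, are \emph{parallel}, written $i\parallel j$, if $\chi_i$ and $\chi_j$ restrict to the same faithful character of $\langle g_i,g_j\rangle$. They are \emph{opposite} if $i\to j$ and $j\to i$ but they are not parallel.

The datum is \emph{triangular} if any two vertices of the same block, possibly equal, are parallel. It is \emph{admissible} if:
\begin{enumerate}
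\item[(A1)] each vertex $i$ has at most one opposite vertex $i'$, and $\chi_i\chi_{i'}=\varepsilon$;
\item[(A2)] every set of vertices that contains no opposite pair defines a triangular datum;
\item[(A3)] if $i$ has an opposite $i'$ and $k\to i$, then $k\parallel i$ or $k\parallel i'$.
\end{enumerate}
\end{definition}

To an admissible datum we attach a lifting $u(\D)$ of $\B(V)\#\kk G$, obtained by linking exactly the opposite pairs (Definition~\ref{def:u}). Our main result is the following.

\begin{theorem}[Theorem~\ref{thm:main} and Corollary~\ref{cor:tri}]\label{thm:mainintro}
Let $H$ be a finite-dimensional pointed Hopf algebra with abelian group of grouplike elements and datum $\D$. Then $H$ is Galois-theoretical if and only if $\D$ is admissible and $H\cong u(\D)$. In particular, a coradically graded $H$ is Galois-theoretical if and only if $\D$ is triangular.
\end{theorem}

This also decides the Galois-theoretical property for every pointed Hopf algebra of odd dimension, whether or not its group is abelian (Corollary~\ref{cor:odd}).

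Next we allow any finite group. A \emph{reflection} is a linear map $s$ of finite order such that $1-s$ has rank one. The image of $1-s$ is its \emph{root line}.

\begin{definition}\label{def:refl}
A Yetter--Drinfeld module $V=\bigoplus_s V_s$ over $G$ is of \emph{reflection type} if it is a direct sum of Yetter--Drinfeld submodules $V^1,\dots,V^m$ such that the groups $W_l=\langle\supp V^l\rangle$ satisfy:
\begin{enumerate}
\item[(R1)] $\langle\supp V\rangle=W_1\times\dots\times W_m$, and $W_l$ acts trivially on $V^k$ for $k<l$;
\item[(R2)] $W_l$ has a faithful representation $U_l$, with $G$-stable isomorphism class, on which every $s\in\supp V^l$ is a reflection; and the centralizer of $s$ in $W_l$ acts trivially on $V_s\otimes(1-s)U_l$.
\end{enumerate}
\end{definition}

\begin{theorem}[Theorem~\ref{thm:graded}]\label{thm:gradedintro}
Let $G$ be any finite group, and let $\B(V)$ be finite-dimensional. Then $\B(V)\#\kk G$ is Galois-theoretical if and only if $V$ is of reflection type.
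\end{theorem}

Our starting point is the observation of \cite{EW2} that skew-primitive elements act by operators $w(1-g)$. For a single reflection group, the action of a Nichols algebra by divided differences goes back to Fomin--Kirillov \cite{FK} and Bazlov \cite{Ba}; see \cite{BB,KM} for complex reflection groups. What is new in Theorem~\ref{thm:gradedintro} is the passage to several factors, and the fact that nothing else occurs. For abelian $G$ our operators resemble the root vector fields of Demazure \cite{De}, and this analogy suggested the counting argument of Section~\ref{sec:adm}. The proofs use the classification results recalled in Section~\ref{sec:back}.

The paper is organized as follows. Section~\ref{sec:back} collects the results that we quote. Section~\ref{sec:prelim} studies nilpotent families of operators $w(1-g)$, and Section~\ref{sec:graded} proves Theorem~\ref{thm:gradedintro}. In Section~\ref{sec:adm} we construct $u(\D)$ and its action on a field. In Section~\ref{sec:lifts} we show that there are no other examples with abelian $G$. Examples and the remaining open cases are given in Sections~\ref{sec:ex} and~\ref{sec:further}.

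\section{Background material}\label{sec:back}

\subsection{Pointed Hopf algebras and their actions}
An element $x$ is \emph{$(g,1)$-skew-primitive} if $\Delta(x)=g\otimes x+x\otimes1$. An action is \emph{inner faithful} if no nonzero Hopf ideal acts by zero. For a pointed Hopf algebra, this holds exactly when no nonzero skew-primitive element acts by zero; here $1-g$ counts as skew-primitive \cite[Sections~5.3--5.4]{Mo}.

We write $\B(V)=T(V)/\J(V)$ for the Nichols algebra. The \emph{support} of $V$ is $\supp V=\{s:V_s\ne0\}$. We write $S(V)$ for the symmetric algebra.

\subsection{Nichols algebras of diagonal type}
For a datum $\D$, set
\[
q_{ij}=\chi_j(g_i),\quad q_i=q_{ii},\quad N_i=\operatorname{ord}q_i,\quad \tq_{ij}=q_{ij}q_{ji}.
\]
For $i\ne j$, let $m_{ij}$ be the least $n\ge0$ such that $n=N_i-1$ or $q_i^n\tq_{ij}=1$. Give $x_i$ the degree $\alpha_i\in\Z^\theta$. For $\gamma=\sum\gamma_i\alpha_i$, put $g_\gamma=\prod g_i^{\gamma_i}$ and $\chi_\gamma=\prod\chi_i^{\gamma_i}$.

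The \emph{Dynkin diagram} has vertex labels $q_i$, and an edge labelled $\tq_{ij}$ whenever $\tq_{ij}\ne1$. It should not be confused with the directed graph of Definition~\ref{def:adm}; the word \emph{adjacent} always refers to the Dynkin diagram. We record a path on three vertices as $(q_1,\tq_{12},q_2,\tq_{23},q_3)$. The following facts are part of Heckenberger's classification; (c)--(f) are read from its tables for ranks two and three.

\begin{theorem}[\cite{He}]\label{thm:He}
Let $\B(V)$ be finite-dimensional of diagonal type, and let $\zeta$ be a primitive cube root of unity.
\begin{enumerate}
\item[(a)] If $\gamma=\sum_{j\in J}\alpha_j$ for a connected subdiagram $J$, then $\chi_\gamma(g_\gamma)\ne1$.
\item[(b)] There is no induced cycle of length at least $4$, and the edge labels of a triangle have product $1$.
\item[(c)] If $q_i\ne q_j$ and $\tq_{ij}=q_iq_j\ne1$, then, up to order, $(N_i,N_j)$ is one of
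\[
(2,3),\ (2,4),\ (2,6),\ (2,8),\ (2,10),\ (3,6),\ (4,8),\ (5,5),\ (7,7).
\]
In the case $(3,6)$ we have $q_j=-q_i$.
\item[(d)] We have $m_{ij}\le3$ if $N_i\in\{6,8\}$, and $m_{ij}\le4$ if $N_i=10$.
\item[(e)] If $i,k,j$ is an induced path with middle vertex $k$, then $m_{ik}=1$ or $m_{jk}=1$.
\item[(f)] None of the induced paths $(\zeta,-\zeta^2,-\zeta,-1,\ast)$, $(-1,-\zeta,\zeta,-1,-1)$, $(-1,-\zeta,\zeta,-\zeta,-1)$ occurs.
\end{enumerate}
\end{theorem}

By a \emph{relation degree} we mean a degree $\gamma\in\Z^\theta$ in which $\J(V)$ has an element outside the ideal generated by its elements of smaller total degree.

\begin{theorem}\label{thm:An}
Let $H$ be finite-dimensional and pointed with abelian $G$.
\begin{enumerate}
\item[(a)] \cite{An} We have $\gr H=\B(V)\#\kk G$.
\item[(b)] \cite[Section~6]{AKM} If $\gamma$ is a relation degree, then $(g_\gamma,\chi_\gamma)\ne(g_k,\chi_k)$ for all $k$.
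\item[(c)] \cite[Theorem~3.1]{An}, also listed in \cite[Section~2]{AG}. Let $\gamma$ be a relation degree whose support has at least three vertices. Then the support is connected. If $\gamma_x=1$ for some vertex $x$, the support is a triangle, or a path on three or four vertices with $x$ at one end. For a path $x,i,k,l$, the triple $(\gamma_i,\gamma_k,\gamma_l)$ is one of
\begin{itemize}
\item $(2,2,1)$ or $(2,3,1)$;
\item $(3,2,1)$, with $q_i=-1$;
\item $(4,3,2)$, with $q_i=-1$ and $N_k\in\{4,6\}$;
\item $(3,5,2)$, with $q_k=-1$.
\end{itemize}
\end{enumerate}
\end{theorem}

We always lift $x_i$ to a $(g_i,1)$-skew-primitive element of $H$ of weight $\chi_i$.

\subsection{Nichols algebras over non-abelian groups}
We need the following consequences of the classification of Heckenberger and Vendramin in characteristic zero.

\begin{theorem}[\cite{HV1,HV2}]\label{thm:HV}
Let $M=M_1\oplus\dots\oplus M_n$, with $n\ge2$, be a sum of simple Yetter--Drinfeld modules over a non-abelian group generated by $\supp M$. Join $i\ne j$ when the square of the braiding is nontrivial on $M_i\otimes M_j$. Suppose that this graph is connected and $\dim\B(M)<\infty$. Then:
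\begin{enumerate}
\item[(a)] every noncentral $s\in\supp M$ acts on $M_s$ by $-1$;
\item[(b)] if $n=2$, then each $\supp M_i$ has at most four elements;
\item[(c)] if $n\ge3$, then the graph is a tree, each $\supp M_i$ has at most three elements, and at most one of them has three.
\end{enumerate}
\end{theorem}

\section{Preliminary results on skew derivations of fields}\label{sec:prelim}

Let $G$ act faithfully on a field $L\supset\kk$. The skew group algebra $L\rtimes G$ then acts faithfully on $L$. A \emph{$g$-derivation} is a linear map $x:L\to L$ with $x(ab)=g(a)x(b)+x(a)b$. The first part of the next lemma is the formula of \cite[Section~3.1]{EW2}.

\begin{lemma}\label{lem:der}
If $g\ne1$, then the $g$-derivations are the operators $w(1-g)$ with $w\in L$. If $G$ is finite, then a $1$-derivation lying in $L\rtimes G$ is zero.
\end{lemma}

\begin{proof}
Comparing $x(ab)$ with $x(ba)$ gives $(a-ga)x(b)=(b-gb)x(a)$, so $x=w(1-g)$. The converse is immediate. A derivation in $L\rtimes G$ kills $L^G$, and $L$ is separable over $L^G$.
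\end{proof}

Thus any $G$-equivariant linear map $w:V\to L$ defines an action of $T(V)\#\kk G$ on $L$, in which $x\in V_s$ acts by $w(x)(1-s)$.

\begin{proposition}\label{prop:nilp}
Let $G$ be finite and $1\notin\supp V$. Suppose that $w$ is injective on each $V_s$, and that all sufficiently long products of elements of $V$ act on $L$ by zero. Then $V$ is of reflection type.
\end{proposition}

\begin{proof}
We use induction on $\dim V$, and assume $V\neq0$. Put $G'=\langle\supp V\rangle$. The common kernel of $V$ is $F=L^{G'}$. By nilpotency, the $F$-space $\{t\in L:Vt\subset F\}$ is larger than $F$. Write it as $F\oplus U$, where $U$ is the kernel of the trace of $G'$ on this space. The group $G$ preserves $U$.

For $0\neq x\in V_s$ we have $(1-s)U\subset Fw(x)^{-1}$. So each $s\in\supp V$ acts on $U$ either as a reflection or trivially. Split $V=V^1\oplus V'$ accordingly. Then $V^1\ne0$, since $U^{G'}=0$. For $s\in\supp V^1$ and $0\ne\alpha_s\in(1-s)U$,
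\begin{equation}\label{eq:root}
w(V_s)\subset F\alpha_s^{-1}.
\end{equation}
Let $N$ be the kernel of $G'$ on $U$. By \eqref{eq:root}, $N$ fixes $w(V^1)$ pointwise.

Put $W_1=\langle\supp V^1\rangle$ and $N_1=N\cap W_1$. The kernel in $L$ of the trace of $N_1$ is stable under $W_1$ and under multiplication by $w(V^1)$. Hence it is stable under $V^1$. If it were nonzero, it would contain a nonzero element killed by $V^1$. That element would be fixed by $W_1$, which is impossible. So $N_1=1$.

The groups $W_1$ and $\langle\supp V'\rangle\subset N$ are normal in $G$ and meet trivially, so $G'$ is their direct product. The second group fixes $w(V^1)$ and centralizes $W_1$, so it acts trivially on $V^1$.

Since $\kk$ is algebraically closed, $U\cong F\otimes U_1$ for a faithful $\kk W_1$-module $U_1$. Its character is $G$-stable, because $G$ acts semilinearly on $U$ and the character has values in $\kk$. The last condition of (R2) follows from \eqref{eq:root}. Now apply induction to $V'$.
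\end{proof}

For the rest of this section $G$ is abelian. For a set $J$ of vertices, put $G_J=\langle g_j:j\in J\rangle$. If $i\parallel j$, then $q_{ij}=q_i$ and $q_{ji}=q_j$; if also $q_iq_j=1$, then $g_ig_j=1$.

If the vertices of a set $\rho$ are pairwise parallel, their characters restrict to a single character $\chi_\rho$ of $G_\rho$, and $\chi_\rho$ is faithful. Indeed, any two of the $g_i$ generate a cyclic group. So for each prime $p$, the Sylow $p$-subgroups of the groups $\langle g_i\rangle$ are totally ordered by inclusion, and the Sylow $p$-subgroup of $G_\rho$ lies in one $\langle g_i\rangle$.

\begin{lemma}\label{lem:tri}
For abelian $G$, the module $V$ is of reflection type if and only if $\D$ is triangular.
\end{lemma}

\begin{proof}
Suppose that $V$ is of reflection type. Each $W_l$ is abelian, so it is a product of cyclic groups, one for each root line. An arrow either goes from some $V^k$ to a $V^l$ with $l>k$, or joins two vertices of one $V^l$ with the same root line. Vertices with the same root line are parallel, so $\D$ is triangular.

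Conversely, order the blocks $B_1,\dots,B_m$ so that no arrow goes to an earlier block. Put $W_l=G_{B_l}$ and $U_l=\chi_{B_l}^{-1}$. For $j\in B_l$, the character $\chi_j$ is faithful on $W_l$ and trivial on the later groups. So the product of the $W_l$ is direct, and (R1) and (R2) hold.
\end{proof}

Write $w_i=w(x_i)$, and assume that $w_i\ne0$. If $u\in L^\times$ has weight $\beta\in\widehat G$, then $x_iu=(1-\beta(g_i))w_iu$. Every weight occurs in $L$, by the normal basis theorem.

\begin{definition}\label{def:play}
A \emph{play} from $\beta$ is a sequence $(i_1,\dots,i_n)$ of vertices, called its \emph{letters}, such that $(\beta\chi_{i_1}\cdots\chi_{i_{k-1}})(g_{i_k})\ne1$ for all $k$. It \emph{ends} at $\beta\chi_{i_1}\cdots\chi_{i_n}$.
\end{definition}

The element $x_{i_n}\cdots x_{i_1}u$ is a nonzero scalar multiple of $w_{i_1}\cdots w_{i_n}u$ if the sequence is a play from $\beta$, and it is zero otherwise. For plays with letters in $J$, only the restriction of $\beta$ to $G_J$ matters.

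\begin{lemma}\label{lem:prim}
Let $r\in T(V)$ be primitive of degree $\gamma\ne0$. Then $r$ acts by $\varphi(r)(1-g_\gamma)$, where $\varphi:T(V)\to L$ is the algebra map $x_i\mapsto w_i$.
\end{lemma}

\begin{proof}
It suffices to prove this when the $w_i$ are indeterminates and the $g_i$ freely generate $\Z^\theta$, since that case specializes to ours. After adjoining variables, $\Z^\theta$ acts faithfully. By Lemma~\ref{lem:der}, $r$ acts by $c(1-g_\gamma)$ for some $c$. The coefficient of the identity element is $c=\varphi(r)$.
\end{proof}

\section{Coradically graded Galois-theoretical Hopf algebras}\label{sec:graded}

The main work is to show that a Nichols relation cannot act nontrivially through two different factors $W_k$ and $W_l$. Finite-dimensionality enters at this point.

\subsection{A vanishing result for divided differences}

\begin{lemma}\label{lem:cyclic}
Let $q_1,\dots,q_n\neq 1$ be distinct roots of unity, generating a group $C$. Let $\gamma_i\ge1$ and $a$ be integers with
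\[
\textstyle\prod_iq_i^{\gamma_i}=1\qquad\text{and}\qquad d:=\sum_i\gamma_i\le a<|C|.
\]
Consider a diagram with vertices $1,\dots,n,x$, labels $q_1,\dots,q_n,q_x$, and $\tq_{ij}=q_iq_j$, $\tq_{ix}=q_i^{-a}$. Its Nichols algebra is infinite-dimensional.
\end{lemma}

\begin{proof}
Suppose not. We have $n\ge2$, since $d\ge|C|$ if $n=1$. Call $i$ \emph{attached} if $N_i\nmid a$. In that case $m_{ix}$ is the residue of $a$ modulo $N_i$. Some vertex is attached, because $2\le a<|C|$.

We claim that if $i\ne j$ are both attached, then $q_i^{a-1}=q_j^{a-1}=1$. If $q_iq_j=1$, this is Theorem~\ref{thm:He}(e) for the path $i,x,j$. Otherwise $i,j,x$ is a triangle, so $(q_iq_j)^{a-1}=1$. By Theorem~\ref{thm:He}(c), either $q_iq_j$ generates $\langle q_i,q_j\rangle$, or one of the two labels is $-1$, in which case $a$ is odd. The claim follows in both cases.

If all vertices were attached, then $a\equiv1$ modulo $|C|$, which is false. So some vertex is not attached. In particular $d\ge3$, since $d=2$ would give $n=2$ and $N_1=N_2$.

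\emph{Case 1: $a\equiv1\pmod{N_i}$ for every attached $i$.} Attached and unattached vertices then have coprime orders. By Theorem~\ref{thm:He}(c), these orders are $2$ and $3$. Hence $|C|=6$ and $a\le4$. The label $-1$ contributes at least $2$ to $d$, and so do the labels of order $3$. Thus $d=4$, and the labels are $\zeta,-1,\zeta^{-1}$. These three vertices form a path that contradicts Theorem~\ref{thm:He}(e).

\emph{Case 2: some attached $i$ has $a\not\equiv1\pmod{N_i}$.} By the claim, $i$ is the only attached vertex. Also $N_i\ge3$, and $N_j\mid a$ for $j\ne i$. If $N_i=3$, then Theorem~\ref{thm:He}(c) gives $|C|=6$ and $a=2<d$.

Otherwise Theorem~\ref{thm:He}(c) shows that each $N_j$ divides $N_i\in\{4,6,8,10\}$. So $|C|=N_i$ and $m_{ix}=a\ge3$. We now use Theorem~\ref{thm:He}(d).
\begin{itemize}
\item If $N_i$ is $4$ or $8$, then $a$ is even, so $4\le a<N_i$. This is impossible.
\item If $N_i=10$, then $a=4$ and the only other label is $-1$. But then $\gamma_i\ge5>a$.
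\item If $N_i=6$, then $a=3$ and the only other label is $-q_i$. The diagram is the first path in Theorem~\ref{thm:He}(f).\qedhere
\end{itemize}
\end{proof}

For a reflection $s$ of a space $U$, choose $0\neq\alpha_s\in(1-s)U$. The \emph{divided difference} $\partial_s=\alpha_s^{-1}(1-s)$ acts on $S(U)$ and lowers degree by one.

\begin{proposition}\label{prop:key}
Let $W\subset GL(U)$ be a finite group generated by reflections $s_1,\dots,s_d$, where $d\ge1$ and $s_1\cdots s_d=1$. Let $\Sigma$ be the set of their conjugates, and put $V_W=\bigoplus_{s\in\Sigma}((1-s)U)^*$. Let $P$ be a simple $W$-module.

Regard $V_W\oplus P$ as a Yetter--Drinfeld module over $W\times\langle h\rangle$, where $P$ has degree $h$, and $h$ acts trivially on $V_W$ and by a scalar on $P$. If $\dim\B(V_W\oplus P)<\infty$, then $\partial_{s_1}\cdots\partial_{s_d}$ kills the $P$-isotypic component of $S(U)$.
\end{proposition}

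\begin{proof}
Divided differences from different irreducible factors of $W$ commute. So we may pass to one factor, and assume that $U$ is irreducible. Write $S(U)$ as the tensor product of the invariants and the harmonic polynomials. The $\partial_s$ are linear over the invariants, so it suffices to treat harmonic polynomials. The claim is then clear for trivial $P$, and we assume that $P$ is nontrivial.

Suppose that $U=\kk t$. The harmonic copy of $P$ is $\kk t^a$ for some $a<|W|$. Lemma~\ref{lem:cyclic} gives $d>a$, and we are done.

Suppose that $\dim U\ge2$. The roots of each conjugacy class in $\Sigma$ span $U$, and no element of $\Sigma$ is central. Moreover, $\Sigma$ is not the union of two nonempty $W$-stable sets that commute with each other. For otherwise the two sets would share a root line, and that line would be $W$-stable. So Theorem~\ref{thm:HV} applies to $V_W\oplus P$. By part (a), $\Sigma$ consists of involutions.

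If $\Sigma$ is a single class, then $|\Sigma|\le4$. Each $s\in\Sigma$ fixes itself, so it permutes $\Sigma$ by a transposition. A transitive group generated by transpositions is the full symmetric group. Counting its transpositions gives $|\Sigma|=3$, and hence $W\cong\mathbb S_3$.

If there are several classes, then one of them has two elements. So $\dim U=2$, and in a suitable basis this class is $\{\operatorname{diag}(-1,1),\operatorname{diag}(1,-1)\}$. Every other element $t\in\Sigma$ is antidiagonal and conjugate to $-t$. Its class has even size, and therefore equals $\{t,-t\}$. No two classes commute. The graph in Theorem~\ref{thm:HV} is a tree, so there are exactly two classes, and $P$ is trivial on one of them. Thus $W$ is dihedral of order $8$ and $P\ne\det$.

In both cases the harmonic copies of $P$ have degree at most $3$. Taking determinants shows that $d$ is even. If $d\ge4$, we are done by degree. If $d=2$, then $s_1=s_2$ and $\partial_{s_1}^2=0$.
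\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:graded}
Let $G$ be a finite group.
\begin{enumerate}
\item[(a)] If a finite-dimensional coradically graded pointed Hopf algebra is Galois-theoretical, then its infinitesimal braiding $V$ is of reflection type.
\item[(b)] If $V$ is of reflection type and $\dim\B(V)<\infty$, then $\B(V)\#\kk G$ is Galois-theoretical.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A finite-dimensional Hopf algebra in characteristic zero has no nonzero primitive elements, so $1\notin\supp V$. By Lemma~\ref{lem:der} and inner faithfulness, the action of $V$ is given by a map $w$ that is injective on each $V_s$. Long products of elements of $V$ vanish, by the grading. Apply Proposition~\ref{prop:nilp}.

(b) \emph{Step 1: the operators.} Put $G'=W_1\times\dots\times W_m$, and let it act on $U_l$ through $W_l$. Let $E_l$ be the space of $W_l$-coinvariants of
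\[
\textstyle\bigoplus_{s\in\supp V^l}V_s\otimes(1-s)U_l .
\]
By (R2), each summand embeds in $E_l$. By (R1), the groups $W_l,\dots,W_m$ act trivially on $E_l$. Let $L$ be the field of fractions of $S(\bigoplus_lE_l\oplus U_l)$, and put
\[
w(x)=[x\otimes\alpha_s]\,\alpha_s^{-1}\qquad(x\in V_s).
\]
This map is $G'$-equivariant, and $x$ acts on $L$ by $[x\otimes\alpha_s]\partial_s$.

\emph{Step 2: $\J(V)$ acts by zero.} Suppose not, and choose $r\in\J(V)$ of least degree that acts nontrivially. We may assume that $r$ has a $G'$-degree $g$, and a degree $d_j$ in each $V^j$. Since $\J(V)$ is a coideal, $r$ acts as a $g$-derivation. So it acts by $c(1-g)$ with $c\ne0$ and $g\ne1$.

Let $l$ be maximal with $d_l>0$, and let $K$ be the fixed field of $W_l\times\dots\times W_m$. The elements of $V^j$ with $j<l$ preserve $K$ and $KU_l$. The elements of $V^l$ kill $K$ and map $KU_l$ into $K$. Thus $r$ kills $K$. Since $g\in W_1\times\dots\times W_l$, it follows that $g\in W_l$. Then $r(t)\ne0$ for some $t\in U_l$, and this forces $d_l=1$.

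The elements of $V^j$ with $j<l$ kill $t$. So some monomial of $r$ that acts nontrivially on $t$ has the form $yx$. Here $x\in V_h\subset V^l$, and $y$ is a nonempty word in homogeneous elements of the earlier summands. Thus $y(p)\ne0$, where $p=[x\otimes\alpha_h]$.

Let $k<l$ be maximal with $d_k>0$. Let $s_1,\dots,s_d$ be the degrees of the letters of $y$ from $V^k$, in order. Since $g\in W_l$, we have $s_1\cdots s_d=1$. Put $W=\langle s_1,\dots,s_d\rangle$.

The map $V_h\to L$, $x\mapsto[x\otimes\alpha_h]$, is $W$-equivariant, and $L=L^W\cdot S(U_k)$. So $p=\sum b_\nu p_\nu$, where $b_\nu\in L^W$ and each $p_\nu\in S(U_k)$ is isotypic for a simple $W$-submodule $P$ of $V_h$. The letters of $y$ from $V^j$ with $j<k$ are $S(U_k)$-linear and preserve $L^W$. The remaining letters are $L^W$-multiples of the $\partial_{s_i}$. Hence
\[
y(p)\in\textstyle\sum_\nu L^W\cdot\partial_{s_1}\cdots\partial_{s_d}(p_\nu).
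\]
By (R1) and (R2), and since $h$ acts on $P$ by a scalar, the braided vector space $V_W\oplus P$ of Proposition~\ref{prop:key} embeds in $V$. So the right side is zero, a contradiction.

\emph{Step 3: from $G'$ to $G$.} Given $g\in G$, condition (R2) provides $\hat g\in GL(U_l)$ inducing conjugation by $g$ on $W_l$. The maps $\hat g$ and $x\otimes\alpha\mapsto gx\otimes\hat g\alpha$ define an automorphism of $L$ that sends $w(x)$ to $w(gx)$. Hence the kernel of $S(V)\to L$ is $G$-stable, and $G$ acts on the image $A$.

By Step 2, the map $T(V)\#\kk G\to A\rtimes G$ kills $\J(V)$. So $\B(V)\#\kk G$ acts on the field of fractions of $A\otimes S(Y)$, where $Y$ is a faithful $G$-module. The map $w$ is injective on each $V_s$, and $1\notin w(V_s)$. Therefore the action is inner faithful.
\end{proof}

\begin{corollary}\label{cor:tri}
Let $G$ be abelian. Then $\B(V)\#\kk G$ is Galois-theoretical if and only if $\D$ is triangular. In that case $x_i\mapsto w_i(1-g_i)$ kills $\J(V)$ for every choice of $w_i$ of weight $\chi_i$.
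\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:graded} and Lemma~\ref{lem:tri}. For the second we argue as in \cite[Section~3.2]{EW2}. An element of degree $\gamma$ acts by $\prod w_i^{\gamma_i}$ times an element of $\kk G$ that does not depend on the $w_i$.
\end{proof}

\section{Admissible data and their Hopf algebras}\label{sec:adm}

In this section $G$ is abelian and $\D$ is admissible. A vertex is \emph{paired} if it has an opposite. By (A1) and Theorem~\ref{thm:He}(a), opposite vertices satisfy $\tq_{ii'}=1$, and so $q_iq_{i'}=1$. Also $g_ig_{i'}\ne1$, since otherwise $q_i=-1$ and $i\parallel i'$. Every subset of the vertices defines an admissible datum.

\subsection{The blocks}

\begin{lemma}\label{lem:blocks}
Every block $B$ is of one of two kinds.
\begin{enumerate}
\item[(a)] \emph{Regular.} Parallelism is an equivalence relation on $B$, with classes $\rho_1,\dots,\rho_n$. There are exactly $n-1$ opposite pairs $\{f_a,e_a\}$, where $f_a\in\rho_a$ and $e_a\in\rho_{a+1}$, and $g_{e_a}g_{f_{a+1}}=1$. The arrows between different classes are those from $\rho_a$ to $e_a$ and from $\rho_{a+1}$ to $f_a$.
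\item[(b)] \emph{Exceptional.} Here $B=\{i,k,i'\}$, and $k$ is parallel to both $i$ and $i'$. We have $N_i=4$, $g_i^2=g_k=g_{i'}^2$ and $|G_B|=8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k\to l$ be an arrow in $B$ with $l$ unpaired, and take a shortest directed cycle through this arrow. Opposite vertices $i,i'$ receive arrows from the same vertices outside $\{i,i'\}$. So a cycle containing both could be shortened. Hence (A2) applies to the cycle, and $k\parallel l$. Together with (A3), this shows that any two vertices of $B$ are joined by a chain of parallel or opposite pairs. Note also that, by (A2),
\begin{equation}\label{eq:trans}
j\parallel k\parallel l\quad\Longrightarrow\quad j\text{ and }l\text{ are parallel or opposite.}
\end{equation}

Suppose first that some $k$ is parallel to both $i$ and $i'$. Then $q_k=\chi_i(g_k)=\chi_{i'}(g_k)=q_k^{-1}$, so $q_k=-1$. We have $q_i\ne-1$, since otherwise $g_i=g_k=g_{i'}$ and $i\parallel i'$. So $i,k,i'$ is a path with edge labels $-q_i^{\pm1}$. Theorem~\ref{thm:He}(e) gives $q_i^2=-1$. Then $g_i^2=g_k=g_{i'}^2$. Moreover $\langle g_i\rangle\ne\langle g_{i'}\rangle$, as $i$ and $i'$ are not parallel.

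If $B$ has more vertices, then one of them, say $l$, is opposite to $k$ or parallel to one of $i,k,i'$. If $l$ is opposite to $k$, then $i\to l$ and $i'\to l$. There is no reverse arrow, since it would make $i$ or $i'$ parallel to both $k$ and $l$, forcing $q_i=-1$. If $l$ is not opposite to $k$, then \eqref{eq:trans} makes it parallel to all three vertices, so $q_l=-1$. In both cases $i,k,i',l$ is an induced $4$-cycle, which Theorem~\ref{thm:He}(b) excludes. This gives (b).

Now suppose that there is no such $k$. By \eqref{eq:trans}, parallelism is an equivalence relation on $B$. Form the connected graph whose vertices are the classes and whose edges are the opposite pairs. If it had a cycle or a double edge, we could orient that cycle and take from each pair its member in the initial class. The resulting set would violate (A2). So the graph is a tree.

Let $i,j$ be distinct paired vertices in one class. Then $\tq_{ij'}=q_i^{-1}\ne1$, and likewise $\tq_{ji'}\ne1$. If $q_iq_j\ne1$, the set $\{i,j,i',j'\}$ is connected and the product of its characters is $\varepsilon$. This contradicts Theorem~\ref{thm:He}(a), so $g_ig_j=1$. Three paired vertices in one class, together with their opposites, give the same contradiction. So the tree is a path, and (a) follows.
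\end{proof}

\subsection{The Hopf algebra $u(\D)$}
Let $I_+$ consist of the vertices $e_a$ of all regular blocks, together with one paired vertex from each exceptional block. Let $I_-$ consist of their opposites. By Lemma~\ref{lem:blocks} and (A3), all $e\in I_+$ and $f\in I_-$ satisfy
\begin{equation}\label{eq:split}
\tq_{ef}=1,\quad\text{and}\quad f=e'\ \text{ or }\ q_{ef}=1\ \text{ or }\ g_eg_f=1 .
\end{equation}
Any splitting of the opposite pairs with this property may be used below. Let $V_\pm$ be the spans of the corresponding $x_i$.

We use the standard construction of linking by a cocycle \cite{Ma}. There is a Hopf $2$-cocycle $\sigma$ on $\B(V_+\oplus V_-)\#\kk G$ whose deformation is presented by the relations of the two algebras $\B(V_\pm)\#\kk G$ together with
\begin{equation}\label{eq:link}
x_ex_f-q_{ef}x_fx_e=\delta_{f,e'}(1-q_{ef})(1-g_eg_f)\qquad(e\in I_+,\ f\in I_-).
\end{equation}
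The cocycle is built from the Hopf pairing of $\B(V_+)$ with $\B(V_-)$ that pairs $x_e$ only with $x_{e'}$. It is trivial on $G$. It vanishes on two homogeneous elements unless their total degree is a sum of vectors $\alpha_e+\alpha_{e'}$.

\begin{definition}\label{def:u}
Pull $\sigma$ back along the Hopf projection $\B(V)\#\kk G\to\B(V_+\oplus V_-)\#\kk G$. We define $u(\D)$ to be the resulting cocycle deformation of $\B(V)\#\kk G$.
\end{definition}

Then $\gr u(\D)=\B(V)\#\kk G$, and $u(\D)$ is graded by the free abelian group
\[
M=\Z^\theta/\langle\alpha_i+\alpha_{i'}:i\text{ paired}\rangle .
\]
For a subset $J$ with datum $\D_J$, the elements $x_j$ with $j\in J$ generate, together with $G$, the Hopf algebra $u(\D_J)$. If $\D$ is triangular, then $u(\D)=\B(V)\#\kk G$. Independence of the splitting will follow from Theorem~\ref{thm:main}.

\subsection{The action of $u(\D)$}
Let $w_i\in\kk[M]$ be the monomial given by $\alpha_i$, so that $w_iw_{i'}=1$. By (A1), $G$ acts on $\kk[M]$ with $w_i$ of weight $\chi_i$. Let $L$ be the field of fractions of $\kk[M]\otimes S(Y)$, for a faithful $G$-module $Y$.

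\begin{theorem}\label{thm:exist}
The map $T(V)\#\kk G\to\kk[M]\rtimes G$ given by $x_i\mapsto w_i(1-g_i)$ factors through $u(\D)$. The resulting action of $u(\D)$ on $L$ is inner faithful.
\end{theorem}

\begin{proof}
The elements $1,w_1,\dots,w_\theta$ are linearly independent, so only the first statement needs proof. We use induction on $\theta$.

If no vertex is paired, apply Corollary~\ref{cor:tri}. If every vertex is paired, then the relations of $\B(V_\pm)$ hold by (A2) and Corollary~\ref{cor:tri}. The left side of \eqref{eq:link} acts by $(1-q_{ef})w_ew_f(1-g_eg_f)$, which by \eqref{eq:split} equals the right side. So we assume that there are both paired and unpaired vertices. In particular $\theta\ge3$.

We may replace $G$ by the abstract direct product of the groups $G_\rho$, for the classes $\rho$ of regular blocks, and the groups $G_B$, for the exceptional blocks $B$. Indeed, this product maps to $G$, and pulling back the characters gives an admissible datum with the same opposite pairs. The relations of the new Hopf algebra map to a defining set of relations for the old one, by a dimension count.

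\emph{Step 1: a minimal obstruction.} Put $T=T(V)\#\kk G$, and let $\mathfrak a$ be the kernel of $T\to u(\D)$. Let $\mathfrak b$ be the largest Hopf ideal inside $\mathfrak a$ that acts by zero. It is $M$-graded. Suppose that $\mathfrak b\ne\mathfrak a$.

Filter $T/\mathfrak b$ by the degree in the $x_i$. Let $n$ be minimal such that $\mathfrak a/\mathfrak b$ meets the $n$-th term in a nonzero space $N$. Then $\Delta(N)\subset\kk G\otimes N+N\otimes\kk G$, and $N$ is stable under multiplication by $G$. So $N$ contains a nonzero $M$-homogeneous $(g,1)$-skew-primitive element $r$. By maximality of $\mathfrak b$, the element $r$ acts nontrivially. Hence it acts by $c(1-g)$ with $c\ne0$ and $g\ne1$.

The associated graded algebra of $T/\mathfrak b$ is $(T(V)/\J')\#\kk G$, where $\J'\subset\J(V)$, with equality in degrees below $n$. By induction, $\J'$ contains all elements of $\J(V)$ that omit some vertex. The symbol of $r$ is a nonzero element of $\J(V)/\J'$ of $G$-degree $g$. Therefore there is a relation degree $\gamma$, with all $\gamma_i\ge1$, such that $g=g_\gamma$ and $r$ has $M$-degree $\gamma$.

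Since $r$ acts nontrivially on the elements of weight $\beta$ whenever $\beta(g)\ne1$, we obtain:
\begin{equation}\label{eq:plays}
\text{if $\beta(g)\ne1$, then some play from $\beta$ has degree $\gamma$ in $M$.}
\end{equation}
Such a play uses each unpaired vertex $k$ exactly $\gamma_k$ times. It uses a paired vertex $i$ exactly $\gamma_i-\gamma_{i'}$ more times than $i'$.

\emph{Step 2: a last block.} Let $B$ be a block that no arrow leaves. It contains an unpaired vertex. Otherwise, by (A3), no arrow would enter $B$ either, whereas the Dynkin diagram is connected by Theorem~\ref{thm:An}(c).

The characters $\chi_j$ with $j\notin B$ are trivial on $G_B$. So if $\beta$ is trivial on $G_B$, then no play from $\beta$ uses a letter of $B$. By \eqref{eq:plays}, it follows that $g\in G_B$.

We claim that $\widehat{G_B}$ is generated by characters from which a play can use unpaired letters of $B$ at most once in total.

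If $B$ is regular, write $\beta|_{G_\rho}=\chi_\rho^{-b_\rho}$ with integers $b_\rho\ge0$. A letter $j\in\rho$ requires $b_\rho\ge1$ and lowers $b_\rho$ by one. If $j$ is paired, it also raises by one the integer attached to the class of $j'$. So $\sum b_\rho$ drops with each unpaired letter and is otherwise constant. The characters with $\sum b_\rho=1$ generate $\widehat{G_B}$.

If $B=\{i,k,i'\}$ is exceptional, write $\beta(g_i)=q_i^{-b}$ and $\beta(g_{i'})=q_{i'}^{-b'}$, with $b,b'\ge0$ of the same parity. The letters $i$ and $i'$ preserve $b+b'$. The letter $k$ requires $b,b'$ to be odd, and lowers both by one. The characters with $b+b'=2$ generate $\widehat{G_B}$. This proves the claim.

One of these generators has $\beta(g)\ne1$. By \eqref{eq:plays}, $B$ has exactly one unpaired vertex $x$, and $\gamma_x=1$.

\emph{Step 3: four vertices.} Opposite vertices are not adjacent, and $x$ is unpaired. So by Theorem~\ref{thm:An}(c), the Dynkin diagram is a path $x,i,k,i'$, with $k$ unpaired. In particular $k\notin B$. If $i$ were in $B$, the edge between $i$ and $k$ would come from an arrow $k\to i$, and (A3) would put $k$ in $B$. Hence $B=\{x\}$. As $x$ is not adjacent to $k$ or $i'$, neither of them has an arrow to $x$.

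Choose $\beta$ with $\beta(g)\ne1$ that is trivial on $g_i,g_k,g_{i'}$. The play given by \eqref{eq:plays} uses $k$. This is possible only if $k$ has an arrow to some vertex, and hence to both $i$ and $i'$. By (A3), $\{i,k,i'\}$ is a block. Since $g\in G_B$,
\[
g_i^{\gamma_i}g_k^{\gamma_k}g_{i'}^{\gamma_{i'}}=1 .
\]
We compare this with the list of triples $(\gamma_i,\gamma_k,\gamma_{i'})$ in Theorem~\ref{thm:An}(c).
\begin{itemize}
\item Suppose that $k$ is parallel to $i'$ only. Then $N_i\mid\gamma_i$. The integer $b_\rho$ for $\rho=\{k,i'\}$ starts at $0$ and ends at $\gamma_i-\gamma_{i'}-\gamma_k$, which must be nonnegative. Only $(3,2,1)$ qualifies, and there $N_i=2$ does not divide $3$.
\item Suppose that $k$ is parallel to $i$ only. Then $N_{i'}\mid\gamma_{i'}$, so $\gamma_{i'}=2$ and $q_i=q_{i'}=-1$. Also $q_i^{\gamma_i}q_k^{\gamma_k}=1$. For $(4,3,2)$ this gives $q_k^3=1$, whereas $N_k\in\{4,6\}$. For $(3,5,2)$ we get $\tq_{ik}=q_iq_k=1$, whereas $i$ and $k$ are adjacent.
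\item Suppose that the block is exceptional. Then $\gamma_i$ and $\gamma_{i'}$ are even, so the triple is $(4,3,2)$. But then $q_i=-1$, whereas $N_i=4$.
\end{itemize}
Each case is impossible, so $\mathfrak b=\mathfrak a$.
\end{proof}

\section{Galois-theoretical lifts}\label{sec:lifts}

Let $H$ be a finite-dimensional pointed Hopf algebra with abelian $G$ and datum $\D$, acting inner faithfully on a field $L$. Then $x_i$ acts by $w_i(1-g_i)$, where $w_i\ne0$ has weight $\chi_i$. We show that $\D$ is admissible.

Let $[w_i]$ denote the class of $w_i$ in $L^\times/\kk^\times$, written additively. This group is torsion-free, and $[w_i]\ne0$ because $\chi_i\neq\varepsilon$. The \emph{value} of a play is the sum of the $[w_i]$ over its letters. A nonempty play with letters in $J$ is \emph{closed} if it ends at its starting character of $G_J$. We use three observations.
\begin{enumerate}
\item[(P1)] \emph{The plays from a given character have finitely many values. In particular, closed plays have value $0$.} Indeed, $Hu$ is finite-dimensional for $u\in L$. So it contains only finitely many of the elements $u\prod w_i^{n_i}$ up to scalars: a nonconstant monomial in the $w_i$ is transcendental, and monomials with different classes are linearly independent when their lattice has rank at most one. For the second assertion, repeat the closed play. Only this rank one case of the first assertion is used below.
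\item[(P2)] \emph{If $\D_J$ is not triangular, then there is a closed play with letters in $J$.} Otherwise plays have bounded length, and Proposition~\ref{prop:nilp} and Lemma~\ref{lem:tri} apply.
\item[(P3)] \emph{Let $r\in\J(V)$ have a relation degree $\gamma$, and suppose that its image in $H$ is $(g_\gamma,1)$-skew-primitive. Then this image is $\lambda(1-g_\gamma)$, and it is zero unless $\chi_\gamma=\varepsilon$.} This follows from Theorem~\ref{thm:An}(b).
\end{enumerate}
By (P1) and (P2) for $J=\{i\}$, we have $i\parallel i$ for every $i$.

\subsection{Opposite vertices}

\begin{lemma}\label{lem:opp}
If $i$ and $j$ are opposite, then $w_iw_j\in\kk^\times$. Moreover, \textup{(A1)} and \textup{(A3)} hold.
\end{lemma}

\begin{proof}
By (P1) and (P2), the classes $[w_i]$ and $[w_j]$ generate a copy of $\Z$ and have opposite signs. Suppose that $[w_i]+[w_j]\ne0$. By symmetry, we may assume that this sum has the sign of $[w_j]$. Then, by (P1), no closed play is a concatenation of plays $(j)$, $(i,j)$ and $(j,i)$.

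Put $K=\langle g_i,g_j\rangle$. Since $q_{ji}\ne1$, either $(j)$ or $(i,j)$ is a play from any nontrivial $\beta\in\widehat K$. Continuing in this way, we must reach the trivial character. So $\widehat K$ is generated by $\chi_i$ and $\chi_j$. It is therefore a quotient of $\langle[w_i],[w_j]\rangle\cong\Z$, and $K$ is cyclic.

Now argue backwards. If $\beta(g_j)\ne q_j$, then $\beta$ is the end of a play $(j)$. If $\beta(g_j)=q_j$ and $\beta(g_i)\ne q_i$, then $\beta$ is the end of a play $(j,i)$. This process must stop, so some $\beta_0\in\widehat K$ has $\beta_0(g_i)=q_i$ and $\beta_0(g_j)=q_j$. No nonempty play in $i,j$ ends at $\beta_0$. Also $\beta_0$ is faithful, since every subgroup of prime order in $K$ lies in $\langle g_i\rangle$ or $\langle g_j\rangle$.

Since closed plays exist, some element of $\J(V)$ involving only $x_i$ and $x_j$ is nonzero in $H$. Take such an $r$, homogeneous of degree $\gamma$ and of least total degree. Its image in $H$ is skew-primitive. By (P3) it equals $\lambda(1-g_\gamma)\ne0$, and $\chi_\gamma=\varepsilon$. As $\beta_0(g_\gamma)\ne1$, some monomial of $r$ gives a play from $\beta_0$ to $\beta_0$. This is a contradiction, so $w_iw_j\in\kk^\times$.

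It follows that $\chi_i\chi_j=\varepsilon$, and that $q_iq_j=1$ by Theorem~\ref{thm:He}(a). Suppose that $i$ is also opposite to some $k\ne j$. Then $w_k\in\kk w_j$, so $\chi_k=\chi_j$ and there are arrows both ways between $j$ and $k$. They are not opposite, since $w_j^2\notin\kk$. So they are parallel, and $q_j=q_k$ gives $g_j=g_k$. Then a nonzero combination of $x_j$ and $x_k$ acts by zero, contradicting inner faithfulness. This proves (A1).

For (A3), suppose that $k\to i$ and that $k$ is parallel to neither $i$ nor $j$. Then $k\to j$ as well. By (A1), there is no arrow from $i$ or $j$ to $k$. So inserting the letter $k$ into a play does not affect the conditions on the letters $i$ and $j$.

Repeat a closed play in $i,j$ indefinitely. In each round we can insert $k$ either just before or just after the first letter, since that letter changes the value of the character at $g_k$. We obtain plays from one character with values $n[w_k]$ for all $n\ge1$. This contradicts (P1).
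\end{proof}

\subsection{Sets without opposite vertices}

\begin{lemma}\label{lem:triangle}
There are no three pairwise adjacent vertices with $1\to2\to3\to1$ and $q_{13}=1$.
\end{lemma}

\begin{proof}
Suppose that there are. Put $x_{i3}=x_ix_3-q_{i3}x_3x_i$, and
\[
A=x_2x_{13}-q_{21}q_{23}x_{13}x_2,\qquad B=x_1x_{23}-q_{12}q_{13}x_{23}x_1 .
\]
Define $D_i$ by letting $\sum x_i\otimes D_iy$ be the component of the braided coproduct of $y$ in $V\otimes T(V)$. Then $D_3A=D_3B=0$, and
\begin{align*}
D_1A&=q_{21}(1-\tq_{13})x_{23},& D_2A&=(1-\tq_{12}\tq_{23})x_{13},\\
D_1B&=(1-\tq_{12}\tq_{13})x_{23},& D_2B&=q_{12}(1-\tq_{23})x_{13}.
\end{align*}
Since $\tq_{12}\tq_{13}\tq_{23}=1$, all $D_i$ kill
\[
r=q_{21}(1-\tq_{13})B-(1-\tq_{23}^{\,-1})A.
\]
So $r\in\J(V)$. The ideal $\J(V)$ vanishes in the degrees $\alpha_i+\alpha_j$ with $i\neq j$ in $\{1,2,3\}$. Hence $r$ is primitive, and $\gamma=\alpha_1+\alpha_2+\alpha_3$ is a relation degree. By Theorem~\ref{thm:He}(a), $g_\gamma\ne1$ and $\chi_\gamma\ne\varepsilon$. So $r=0$ in $H$, by (P3).

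On the other hand, $\varphi(A)=0$ and $\varphi(B)=(1-q_{12})(1-q_{23})w_1w_2w_3\ne0$. By Lemma~\ref{lem:prim}, $r$ acts nontrivially, a contradiction.
\end{proof}

\begin{lemma}\label{lem:A2}
Condition \textup{(A2)} holds.
\end{lemma}

\begin{proof}
Let $J$ contain no opposite pair. Two distinct vertices of $J$ are then parallel exactly when there are arrows both ways between them.

We first show that parallelism is transitive on $J$. If not, there are distinct vertices with $1\parallel2\parallel3$ and $q_{13}=1$. The character $\chi_3$ is faithful on $\langle g_2\rangle$ and trivial on $\langle g_1\rangle$. So these two subgroups of the cyclic group $\langle g_1,g_2\rangle$ have coprime orders. By Theorem~\ref{thm:He}(c), $\{N_1,N_2\}=\{2,3\}$. There are three cases.
\begin{itemize}
\item If $q_{31}=1$, then likewise $\{N_2,N_3\}=\{2,3\}$. The diagram is the path $(q_1,q_1q_2,q_2,q_2q_3,q_3)$.
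\item If $q_2q_3=1$, then $g_2g_3=1$ and $q_{31}=q_3$. The diagram is the path $(q_2,q_1q_2,q_1,q_3,q_3)$.
\item Otherwise the diagram is a triangle, which Lemma~\ref{lem:triangle} excludes.
\end{itemize}
In the first two cases, the path contradicts Theorem~\ref{thm:He}(e) if its middle label is $-1$. It contradicts Theorem~\ref{thm:He}(f) if its middle label has order $3$. This proves transitivity.

Now suppose that $\D_J$ is not triangular. Take a shortest directed cycle $v_1\to\dots\to v_n\to v_1$ in $J$ that meets more than one parallelism class. Then $n\ge3$.

There is no arrow between non-consecutive vertices of this cycle. Such an arrow would close a shorter cycle, which would lie in one class. The reverse arrow would then close a second shorter cycle, also in one class. The two together cover all the $v_a$, a contradiction.

Consecutive vertices are adjacent. Otherwise $v_a\parallel v_{a+1}$ and $g_{v_a}g_{v_{a+1}}=1$, which gives an arrow $v_a\to v_{a+2}$. This is impossible for $n\ge4$, and for $n=3$ it puts all three vertices in one class.

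So the $v_a$ form an induced cycle in the Dynkin diagram. By Theorem~\ref{thm:He}(b), $n=3$. One of the three arrows has no reverse, which contradicts Lemma~\ref{lem:triangle}.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
A finite-dimensional pointed Hopf algebra $H$ with abelian $G$ is Galois-theoretical if and only if its datum $\D$ is admissible and $H\cong u(\D)$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{thm:exist}. Conversely, let $H$ act inner faithfully on $L$. By Lemmas~\ref{lem:opp} and~\ref{lem:A2}, $\D$ is admissible. Rescale the $x_i$ so that $w_iw_{i'}=1$ for all opposite pairs. The action of $T(V)\#\kk G$ on $L$ then factors through $\kk[M]\rtimes G$. By Theorem~\ref{thm:exist}, it factors through $u(\D)$.

By Theorem~\ref{thm:An}(a), $H$ is a quotient of $T(V)\#\kk G$. The relations of $u(\D)$ map to a Hopf ideal of $H$ that acts by zero, so they hold in $H$. Thus $u(\D)$ surjects onto $H$, and both have dimension $|G|\dim\B(V)$.
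\end{proof}

\begin{corollary}\label{cor:odd}
Let $H$ be finite-dimensional and pointed, with arbitrary $G$. Suppose that $G'=\langle\supp V\rangle$ is abelian; this is automatic if $\dim H$ is odd. Let $H'$ be the Hopf subalgebra generated by $G'$ and the $(g,1)$-skew-primitive elements with $g\in G'$, and let $\D'$ be its datum. Then $H$ is Galois-theoretical if and only if $\D'$ is admissible and $H'\cong u(\D')$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm:main}, since inner faithfulness passes to Hopf subalgebras.

For the converse, write $\gr H=R\#\kk G$. Applying Theorem~\ref{thm:An}(a) to $R\#\kk G'$ gives $R=\B(V)$. So $H$ is the quotient of $T(V)\#\kk G$ by the relations of $H'$. Here $V_g\subset H$ is the sum of the nontrivial eigenspaces of conjugation by $g$ on the $(g,1)$-skew-primitive elements.

The group $G$ acts on $H'$ by Hopf automorphisms. By (A1), a paired vertex is determined by $(g_i,\chi_i)$. So $g\in G$ sends an opposite pair $x_i,x_{i'}$ to $cx_j,c'x_{j'}$ for some opposite pair $j,j'$ and scalars $c,c'$. The relation \eqref{eq:link} for an opposite pair is symmetric in its two vertices and has a nonzero right side, so $cc'=1$. Hence $G$ acts on the domain $A=S(V)/(x_ix_{i'}-1)\subset\kk[M]$. By Theorem~\ref{thm:exist}, $H$ acts inner faithfully on the field of fractions of $A\otimes S(Y)$, for a faithful $G$-module $Y$.

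Finally, let $\dim H$ be odd, so that $|G|$ is odd. By \cite{AHV}, $V$ is of diagonal type. The elements of $\supp V$ then act diagonally in a common basis. So their commutators act trivially on $V$, and are central in $G'$. If $s,t\in\supp V$ did not commute, they would therefore not be conjugate in $\langle s,t\rangle$. Theorem~\ref{thm:HV}(a), applied to this subgroup, would give $s$ the eigenvalue $-1$. This is impossible.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
Orient a Dynkin diagram without directed cycles, so that each edge label is a power of the label of its source. Take $G=\prod_i\Z/N_i$, and set $q_{ij}=\tq_{ij}$ and $q_{ji}=1$ along each oriented edge. Set $q_{ij}=1$ for distinct non-adjacent vertices. This datum is triangular.

So every finite Cartan type has a Galois-theoretical bosonization, with no parity condition on the roots of unity. The same holds for the distinguished diagram of every super type, on orienting all edges towards the odd vertex.
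\end{example}

\begin{example}
Opposite vertices are not adjacent. So a Galois-theoretical Hopf algebra with a connected diagram of rank two is coradically graded. This includes type G$_2$ and the small orders left open in \cite{EW2}.

The exceptional algebras of dimensions $3^4$, $5^5$ and $7^7$ in \cite{EW2} are those with two adjacent parallel vertices of odd order. Each pair of orders in Theorem~\ref{thm:He}(c) that involves an even number gives a new example.
\end{example}

\begin{example}
In higher rank, connected diagrams can have nontrivial Galois-theoretical liftings. Let $q$ have order $N\ge2$. Let $g_1,g_2,g_3$ act on $\kk(t_1,t_2,t_3)$ by scaling $t_1,t_2,t_3$, respectively, by $q^{-1},q,-1$. Put
\[
w_1=t_2/t_1,\qquad w_2=t_1/t_2,\qquad w_3=t_1t_2/t_3 .
\]
The diagram is the path $(q,q^{-1},-1,q,q^{-1})$ with middle vertex $3$. The datum is admissible, with $1$ and $2$ opposite. The algebra $u(\D)$ links the two ends of the path.
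\end{example}

\begin{example}
The Nichols algebras of Fomin--Kirillov type over $\mathbb S_3$, $\mathbb S_4$ and $\mathbb S_5$ are of reflection type. So is the Nichols algebra of dimension $5184$ from \cite{HLV}, which comes from a conjugacy class of reflections in the Shephard--Todd group $G_4$. For an example with two factors, take $G=\mathbb S_3\times\langle h\rangle$ with $h^2=1$. Add to the Fomin--Kirillov module the two-dimensional simple $\mathbb S_3$-module, placed in degree $h$, with $h$ acting on it by $-1$. The Nichols algebra has dimension $2304$ \cite{HV1}. All these bosonizations are Galois-theoretical.

In contrast, (R2) forces each $s\in\supp V$ to have the same order as its eigenvalue on $V_s$. So the $72$-dimensional Nichols algebra over the tetrahedron rack has no Galois-theoretical bosonization, for any group.
\end{example}

\section{Further directions}\label{sec:further}

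Two questions about pointed Hopf algebras are not settled here. Both arise only when $\supp V$ generates a non-abelian group. First, we have not classified the nontrivial Galois-theoretical liftings in that case. Second, Theorem~\ref{thm:graded}(b) concerns Hopf algebras generated by grouplike and skew-primitive elements. It covers all coradically graded pointed Hopf algebras if the Andruskiewitsch--Schneider conjecture on generation in degree one holds for modules of reflection type.

\end{document}
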